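\documentclass[leqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\mff}{\mathfrak{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

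\title[An elementary proof of a stochastic singular limit]
{The stochastic vanishing diffusion-capillarity limit\\
on manifolds: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karlsen, Kunzinger and Mitrovi\'c proved that solutions of
$$
d(u-\delta\Delta u)+\Div\mff_\eps(x,u)\,dt
=\eps\Delta u\,dt+\Phi(x,u)\,dW_t
$$
on a compact Riemannian manifold converge, as $\eps\to0$ with
$\delta=O(\eps^2)$, to a martingale solution of a conservation law with
discontinuous non-degenerate flux. The convergence is strong, along a
subsequence and on a new probability space. We give a short,
self-contained proof under weaker hypotheses. The laws of the solutions
are shown to be tight for the norm topology of $L^1$, by means of one
energy estimate, It\^o's isometry and Plancherel's theorem. The proof
uses no $H$-measures or $H$-distributions, no $L^p$ multiplier theorem,
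no quasi-Polish spaces and no second-order estimate. The averaging
result that it needs is proved in full.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

This paper gives an elementary proof of the singular limit theorem of
Karlsen, Kunzinger and Mitrovi\'c \cite[Theorem 1.3]{KKM}. The theorem
concerns a model of flow in a porous medium with diffusion, a dynamic
capillary pressure \cite{HG} and a random source. Let $(M,g)$ be a
smooth compact Riemannian manifold of dimension $d$, without boundary,
and put $Q=(0,T)\times M$. The model is
\begin{equation}\label{eq:PP}
	d(u_k-\delta_k\Delta u_k)+\Div\mff_k(x,u_k)\,dt
	=\eps_k\Delta u_k\,dt+\Phi(x,u_k)\,dW_t,
	\qquad u_k|_{t=0}=u_0\in H^1(M),
\end{equation}
where $\eps_k,\delta_k>0$ and $W$ is a real-valued Wiener process. The
vector fields $\mff_k(\cdot,\lambda)$ approximate a flux
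$\mff(\cdot,\lambda)$ that may be discontinuous. A prime denotes
$\pa_\lambda$. We work under the following conditions, with $C$
independent of $k$.
\begin{itemize}
	\item[(F1)] Each $\mff_k$ is of class $C^1$ on $M\times\R$, with
	$\abs{\mff_k(x,\lambda)}\le C(1+\abs{\lambda})$ and
	$\abs{\mff_k'}\le C$. It is geometry compatible \cite{BL}, that is,
	$\Div\mff_k(\cdot,\lambda)=0$ for every $\lambda$.

	\item[(F2)] The flux $\mff$ is measurable in $x$ and $C^1$ in
	$\lambda$, and for every $L>0$,
	$$
	\int_M\sup_{\abs{\lambda}\le L}
	\abs{\mff_k(x,\lambda)-\mff(x,\lambda)}\,dV(x)\to0
	\quad\text{as }k\to\infty.
	$$

	\item[(N)] The noise function $\Phi$ is continuous on $M\times\R$,
	and $\abs{\Phi(x,\lambda)}\le C(1+\abs{\lambda})$.
\end{itemize}
By (F2), a subsequence of $\mff_k(x,\cdot)$ converges locally uniformly
for a.e.\ $x$. Hence $\mff$ inherits the two bounds in (F1).

We write $(v,w)=\int_Mv\cdot w\,dV$ for functions or vector fields. A
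\emph{stochastic basis} is a filtered probability space that satisfies
the usual conditions, together with a Wiener process for its filtration.
As in \cite{KKM}, a \emph{solution} of \eqref{eq:PP} is an adapted
process
$$
u_k\in L^2\bigl(\Omega;C([0,T];L^2(M))\bigr)
\cap L^2\bigl(\Omega;L^\infty(0,T;H^1(M))\bigr)
$$
such that, for all $\varphi\in C^2(M)$ and $t\in[0,T]$, almost surely,
\begin{equation}\label{eq:weak}
	R_k^\varphi(u_k)(t)=\int_0^t(\Phi(\cdot,u_k),\varphi)\,dW,
\end{equation}
where
\begin{equation}\label{eq:R}
	R_k^\varphi(v)(t):=(v(t)-u_0,\varphi-\delta_k\Delta\varphi)
	-\int_0^t\bigl[(\mff_k(\cdot,v),\nabla\varphi)
	+\eps_k(v,\Delta\varphi)\bigr]\,ds.
\end{equation}
So that no result of \cite{KKM} has to be assumed, we begin with the
existence of solutions.

\begin{theorem}[solvability of the pseudo-parabolic SPDE]\label{thm:exist}
Assume {\rm(F1)} and {\rm(N)}, and fix $k$. Then \eqref{eq:PP} has a
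solution on some stochastic basis. If $\Phi$ is Lipschitz in $\lambda$,
uniformly in $x$, then \eqref{eq:PP} has exactly one solution on every
stochastic basis.
\end{theorem}

Strong convergence as $k\to\infty$ will come from the nonlinearity of
the limit flux.

\begin{definition}[non-degenerate flux]\label{def:nd}
The flux $\mff$ is non-degenerate if, for a.e.\ $x\in M$ and every
nonzero $(\xi_0,\xi')\in\R\times T_x^*M$,
$$
\operatorname{meas}\bigl\{\lambda\in\R:
\xi_0+\langle\mff'(x,\lambda),\xi'\rangle=0\bigr\}=0.
$$
\end{definition}

\begin{theorem}[convergence to the SPDE with discontinuous flux]
\label{thm:main}
Assume {\rm(F1)}, {\rm(F2)} and {\rm(N)}, let $\mff$ be non-degenerate,
and let
\begin{equation}\label{eq:scale}
	\eps_k\to0,\qquad \sup_k\,\delta_k/\eps_k^2<\infty.
\end{equation}
For each $k$, let $u_k$ be any solution of \eqref{eq:PP}, on a
stochastic basis with Wiener process $W_k$. Then the laws of $u_k$ are
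tight on $L^1(Q)$. Along a subsequence, there are a stochastic basis
$(\tilde\Omega,\tilde{\mathcal F},\tilde\prob,
\{\tilde{\mathcal F}_t\},\tilde W)$, an adapted process $\tilde u$, and
random variables $(\tilde u_k,\tilde W_k)$ on $\tilde\Omega$ with the
following properties.
\begin{itemize}
	\item[(i)] The pair $(\tilde u_k,\tilde W_k)$ has the law of
	$(u_k,W_k)$ on $\cX:=L^1(Q)\times C([0,T])$, and it converges to
	$(\tilde u,\tilde W)$ in $\cX$, almost surely.

	\item[(ii)] For every $p\in[1,2)$, $\tilde u_k\to\tilde u$ in
	$L^p(\tilde\Omega\times Q)$, and hence in
	$L^1(\tilde\Omega;L^p(Q))$.

	\item[(iii)] We have
	$\tilde u\in L^2\bigl(\tilde\Omega;L^\infty(0,T;L^2(M))\bigr)$.
	Almost surely, $\tilde u\in C([0,T];H^{-1}(M))$ and, for all
	$\varphi\in C^2(M)$ and $t\in[0,T]$,
	\begin{equation}\label{eq:limit}
		(\tilde u(t),\varphi)=(u_0,\varphi)
		+\int_0^t(\mff(\cdot,\tilde u),\nabla\varphi)\,ds
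		+\int_0^t(\Phi(\cdot,\tilde u),\varphi)\,d\tilde W.
	\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 1.3]{KKM}. Conditions
($C_f$--1)--($C_f$--4) of that paper imply (F1) and (F2), and
($C_\Phi$--1) implies (N). Definition \ref{def:nd} is the case $C=0$ of
\cite[Definition 1.2]{KKM}. Part (i) is the required a.s.\
representation, here in a Polish space. We do not need $u_0\in H^2(M)$,
the convergence of $\mff_k'$, or conditions ($C_\Phi$--2) and
($C_\Phi$--3).

The separate well-posedness theorem of \cite{KKM} uses ($C_\Phi$--2)
through the bound
$\norm{\Phi(\cdot,v)-\Phi(\cdot,w)}_{L^2}\le C\norm{v-w}_{L^2}$, which
is the Lipschitz case of Theorem \ref{thm:exist}. We claim no uniqueness
outside that case, and Theorem \ref{thm:main} requires none.
\end{remark}

The deterministic problem was studied in \cite{GKMV}. For rough fluxes,
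strong compactness is usually derived from the $H$-measures of Tartar
\cite{Tartar} and G\'erard \cite{Gerard}, as in the work of Panov
\cite{Panov} and of Lazar and Mitrovi\'c \cite{LM}. The proof in
\cite{KKM} constructs a stochastic $H$-measure. It applies this to a
kinetic equation, after representing all terms of the equation on a new
probability space by Jakubowski's theorem. Erceg, Karlsen and Mitrovi\'c
\cite{EKM} later obtained a more general stochastic averaging theorem
that avoids several of these complications. Their proof uses
$H$-distributions, and it takes almost sure weak convergence as a
hypothesis. Recently, Erceg, Karlsen, Konatar and Mitrovi\'c \cite{EKKM}
applied Panov's theory pathwise to construct initial traces. An
elementary and quantitative averaging lemma for $C^2$ vector fields is
due to Alphonse, Guelmame and Vovelle \cite{AGV}.

We prove strong compactness first, on the original probability spaces,
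and change the space only at the end. There are three steps.

First, we invert $1-\delta_k\Delta$, as is classical for pseudo-parabolic
equations \cite{ST}. Diffusion and capillarity then combine into one term
$\Div J_k$ with $\norm{J_k}_{L^2}\le C\eps_k\norm{\nabla u_k}_{L^2}$.
An ordinary viscous flux obeys the same bound, so the basic energy
estimate is enough.

Second, we average the stochastic integral in the entropy balance over a
short time interval. This splits its time derivative into the derivative
of a function that is small in $L^2$, plus a function that is bounded in
$L^1$. The viscous terms have the same form, so the noise needs no
further attention in the compactness argument.

Third, we prove an averaging theorem for right-hand sides of this form
and for measurable coefficients. We compare the coefficient with one
that is constant in space and time, and use Plancherel's theorem. The
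comparison gives a pointwise bound for the mean square oscillation of
the averages. Countably many such bounds force the oscillation to vanish.

Several ingredients are borrowed. The kinetic function is that of
\cite{LPT}, used as in \cite{KKM}. Lemma \ref{lem:const} is a
qualitative form of the $L^2$ averaging lemma \cite{GLPS}, and it reads
non-degeneracy as injectivity of a symbol, in the spirit of
\cite{Gerard}. Lemma \ref{lem:murat} is a version of Murat's lemma
\cite{Murat}, proved by truncating the test function, a device familiar
from \cite{BM}. That stochastic integrals are compact in negative Sobolev
spaces is known from stochastic compensated compactness \cite{FN,BV}. For
the passage from mean translation estimates to tightness, see
\cite{Karlsen}. Our treatment of stochastic integrals in the limit
follows \cite{Bensoussan,DGT}. The contribution of this paper is the
reduction made in the first two steps and the direct proof of Theorem
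\ref{thm:av}.

Section \ref{sec:prelim} collects standard material, with proofs of the
versions we use. Section \ref{sec:spde} treats \eqref{eq:PP} for fixed
$k$. The averaging theorem is proved in Section \ref{sec:av}, and Theorem
\ref{thm:main} in Section \ref{sec:limit}.

\section{Preliminary material}\label{sec:prelim}

We write $\norm{\cdot}_p$ for the $L^p$ norm when the domain is clear,
and $E$ for the expectation on whichever space carries the random
variable. Membership of $L^2(\Omega;L^\infty(0,T;X))$ means that the
$L^\infty(0,T;X)$ norm is square integrable. Truncations and differences
are denoted by
$$
\cT_L(v)=\max(-L,\min(v,L)),\qquad D_zw=w(\cdot+z)-w.
$$
Every chart of $M$ is taken relatively compact in a larger chart, so that
$g$ is comparable to the Euclidean metric on it.

\subsection{Stochastics}
We use the following textbook results \cite{DZ}, in which $H$ is a
separable Hilbert space.
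\begin{itemize}
	\item An It\^o equation in $H$ with globally Lipschitz coefficients
	and a deterministic initial value has a unique adapted solution in
	$L^2(\Omega;C([0,T];H))$.

	\item It\^o's formula holds for $G\in C^2(H)$ if $G$, $DG$ and $D^2G$
	are uniformly continuous on bounded sets.

	\item It\^o's isometry holds in $H$. Real integrands satisfy the BDG
	inequality
	$E\sup_{t\le T}\abs{\int_0^tY\,dW}\le CE\norm{Y}_{L^2(0,T)}$.

	\item A tight sequence of laws on a Polish space has a subsequence
	that is realised by almost surely convergent random variables
	(Prokhorov and Skorokhod).
\end{itemize}

\subsection{Tightness and a.s.\ representations}

\begin{lemma}[tightness criterion]\label{lem:tight}
Let $v_k$ be random elements of $L^2(Q)$ with
$\sup_kE\norm{v_k}_2^2<\infty$. Suppose that for every $L>0$, every chart
$U$ and every $\varphi\in C_c^\infty((0,T)\times U)$ we have, in
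coordinates,
\begin{equation}\label{eq:transl}
	\lim_{z\to0}\,\sup_kE
	\norm{D_z(\varphi\,\cT_L(v_k))}_{L^2(\R^{d+1})}^2=0.
\end{equation}
Then the laws of $v_k$ are tight on $L^1(Q)$.
\end{lemma}

\begin{proof}
Fix $\eta>0$. Since $\abs{v-\cT_L(v)}\le v^2/L$, there is an $L$ with
$E\norm{v_k-\cT_L(v_k)}_1\le\eta$ for all $k$. A partition of unity,
multiplied by a cutoff in time, gives finitely many functions $\varphi_i$
as in the statement with $L\norm{1-\sum_i\varphi_i}_1\le\eta$. Mollify
each $\varphi_i\cT_L(v_k)$ in its chart, and let $w_k$ be the sum of the
results. By \eqref{eq:transl}, we can choose the radius of mollification
independently of $k$ so that $E\norm{v_k-w_k}_1\le3\eta$. The $w_k$ are
bounded in $C^1(\overline Q)$ by a deterministic constant. Hence they lie
in a deterministic compact set $K_\eta\subset L^1(Q)$.

Given $\kappa>0$, the set
$\bigcap_{j\ge1}\{v:\dist(v,K_{\kappa4^{-j}})\le2^{-j}\}$ is closed and
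totally bounded in $L^1(Q)$. By Markov's inequality, $v_k$ lies outside
it with probability at most $\sum_j3\kappa2^{-j}=3\kappa$.
\end{proof}

\begin{lemma}[a.s.\ representations]\label{lem:repr}
Let $v_k$ be continuous adapted $L^2(M)$-valued processes on stochastic
bases with Wiener processes $W_k$. Suppose that their laws are tight on
$L^1(Q)$ and that $\sup_kE\sup_t\norm{v_k(t)}_2^2<\infty$. Along a
subsequence, there are copies $(\tilde v_k,\tilde W_k)$ of $(v_k,W_k)$
that converge a.s.\ in $\cX$ to a pair $(\tilde v,\tilde W)$, and the
following hold.
\begin{itemize}
	\item[(a)] $\tilde v\in L^2(\tilde\Omega;L^\infty(0,T;L^2(M)))$, and
	$\tilde v_k\to\tilde v$ in $L^p(\tilde\Omega\times Q)$ for $p<2$.

	\item[(b)] There is a stochastic basis on $\tilde\Omega$ with Wiener
	process $\tilde W$ for which $\tilde v$ has a progressively
	measurable version.

	\item[(c)] Let $\varphi\in C(M)$. Let $\Phi_k$ satisfy {\rm(N)} with
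	a common constant and converge locally uniformly to $\Phi$. Let
	$R_k\colon L^1(Q)\to L^1(0,T)$ be uniformly Lipschitz maps that
	converge pointwise to $R$. If
	$R_k(v_k)=\int_0^\cdot(\Phi_k(\cdot,v_k),\varphi)\,dW_k$ a.s.\ for
	every $k$, then
	$$
	R(\tilde v)=\int_0^\cdot(\Phi(\cdot,\tilde v),\varphi)\,d\tilde W
	\quad\text{in $L^1(0,T)$, a.s.}
	$$
\end{itemize}
\end{lemma}

\begin{proof}
The joint laws are tight on the Polish space $\cX$, so the copies exist.
The norm of $L^\infty(0,T;L^2(M))$ is lower semicontinuous on $L^1(Q)$.
Thus (a) follows from Fatou's lemma and Vitali's theorem.

(b) The map $\pi_s(v,w)=(\mathbf 1_{(0,s)}v,w(\cdot\wedge s))$ is
continuous on $\cX$. For $s<t$, the increment $W_k(t)-W_k(s)$ is
independent of $\pi_s(v_k,W_k)$, and independence survives convergence in
law. So $\tilde W$ is a Wiener process for the filtration
$\sigma(\pi_t(\tilde v,\tilde W))$ and, by continuity of its paths, for
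the usual augmentation. For the version of $\tilde v$, take the limit in
$L^2(M)$ of the continuous adapted processes
$j\int_{(t-1/j)^+}^t\tilde v\,ds$ as $j\to\infty$, and zero where there
is no limit.

(c) Put $\tilde Y_k=(\Phi_k(\cdot,\tilde v_k),\varphi)$ and
$\tilde Y=(\Phi(\cdot,\tilde v),\varphi)$. By Vitali's theorem,
$\tilde Y_k\to\tilde Y$ in $L^1(0,T)$ a.s. Moreover,
$\norm{\tilde Y_k-\tilde Y}_\infty$ is bounded in $L^2(\tilde\Omega)$.
Therefore
\begin{equation}\label{eq:Y}
	E\norm{\tilde Y_k-\tilde Y}_2\le
	\bigl(E\norm{\tilde Y_k-\tilde Y}_1\bigr)^{1/2}
	\bigl(E\norm{\tilde Y_k-\tilde Y}_\infty\bigr)^{1/2}\to0.
\end{equation}
Divide $(0,T]$ into $j$ equal intervals. Let $P_jY$ be zero on the first
interval and, on each later one, the mean of $Y$ over the preceding
interval. The operators $P_j$ are contractions on $L^2(0,T)$, converge
strongly to the identity, and preserve adaptedness. The finite sum
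$\cI_j(Y,w)=\int_0^\cdot P_jY\,dw$ defines a continuous map
$L^1(0,T)\times C([0,T])\to L^1(0,T)$. The BDG inequality on the original
spaces and the equality of laws give
$$
E\norm{R_k(\tilde v_k)-\cI_j(\tilde Y_k,\tilde W_k)}_1
\le CE\norm{\tilde Y_k-P_j\tilde Y_k}_2.
$$
By Fatou's lemma and \eqref{eq:Y}, the same inequality holds with the
index $k$ removed. Now let $j\to\infty$. The right-hand side tends to
zero by dominated convergence, and
$\cI_j(\tilde Y,\tilde W)\to\int_0^\cdot\tilde Y\,d\tilde W$ by (b) and
the BDG inequality.
\end{proof}

\subsection{Calculus on the manifold}
Let $F(x,\lambda)$ be a $C^1$ vector field with $F'$ bounded and
$\Div F(\cdot,\lambda)=0$ for every $\lambda$. Then, for $v\in H^1(M)$,
\begin{equation}\label{eq:chain}
	\Div F(\cdot,v)=F'(\cdot,v)\cdot\nabla v,
	\qquad (F(\cdot,v),\nabla v)=0.
\end{equation}
For smooth $v$, the first identity is the chain rule, and the second
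holds because
$F(\cdot,v)\cdot\nabla v=\Div\int_0^vF(\cdot,\lambda)\,d\lambda$. Both
extend by density, since $v\mapsto F(\cdot,v)$ and
$v\mapsto F'(\cdot,v)\cdot\nabla v$ are continuous from $H^1$ to $L^2$.

For $\delta>0$, equip $H^1(M)$ with the scalar product
$(v,w)_\delta=(v,w)+\delta(\nabla v,\nabla w)$ and the norm
$\norm{\cdot}_{(\delta)}$. The resolvent
$A=(1-\delta\Delta)^{-1}\colon H^{-1}(M)\to H^1(M)$ is the corresponding
Riesz isomorphism: $(Aw,v)_\delta=\langle w,v\rangle$. It maps $L^2$ into
$H^2$, and $C^\infty$ onto $C^\infty$. Expansion in eigenfunctions of
$\Delta$ gives
\begin{equation}\label{eq:res}
	A=1+\delta\Delta A,\qquad
	\norm{Aw}_{(\delta)}\le\norm{w}_2,\qquad
	\norm{\nabla Av}_2\le\norm{\nabla v}_2.
\end{equation}

\section{The pseudo-parabolic SPDE}\label{sec:spde}

In this section $k$ is fixed, (F1) and (N) hold, and we write
$\eps,\delta,u$ for $\eps_k,\delta_k,u_k$.

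\subsection{Reformulation and a priori estimates}
Take $\varphi=A\phi$ in \eqref{eq:weak}, with $\phi$ ranging over the
eigenfunctions of $\Delta$. This shows that a solution satisfies
\begin{equation}\label{eq:SDE}
	u(t)=u_0+\int_0^tA\bigl(\eps\Delta u-\Div\mff_k(\cdot,u)\bigr)\,ds
	+\int_0^tA\Phi(\cdot,u)\,dW.
\end{equation}
Both integrands are square integrable with values in $H^1(M)$, so $u$ is
a continuous It\^o process in $H^1(M)$. Conversely, pairing
\eqref{eq:SDE} with $\varphi-\delta\Delta\varphi$ gives \eqref{eq:weak}.

\begin{lemma}[energy estimate and conservative form]\label{lem:energy}
Every solution of \eqref{eq:PP} satisfies
\begin{equation}\label{eq:energy}
	E\sup_{t\le T}\norm{u(t)}_{(\delta)}^2
	+\eps E\int_0^T\norm{\nabla u}_2^2\,dt
	\le C\bigl(1+\norm{u_0}_{(\delta)}^2\bigr).
\end{equation}
Moreover,
\begin{equation}\label{eq:cons}
	du+\Div\mff_k(\cdot,u)\,dt=\Div J\,dt+\sigma\,dW,
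\end{equation}
where $J(t)$ is an $H^1$ vector field and, at each time,
\begin{equation}\label{eq:J}
	\norm{J}_2\le(\eps+C\sqrt\delta)\norm{\nabla u}_2,
	\qquad\norm{\sigma}_2\le C(1+\norm{u}_2).
\end{equation}
The constants depend only on $M$, $T$ and the constants in {\rm(F1)} and
{\rm(N)}.
\end{lemma}

\begin{proof}
Apply It\^o's formula to $\norm{u}_{(\delta)}^2$. The flux term vanishes
by \eqref{eq:chain}, which leaves
$$
\norm{u(t)}_{(\delta)}^2+2\eps\int_0^t\norm{\nabla u}_2^2\,ds
=\norm{u_0}_{(\delta)}^2+\int_0^t\norm{A\Phi(\cdot,u)}_{(\delta)}^2\,ds
+2\int_0^t(\Phi(\cdot,u),u)\,dW.
$$
By \eqref{eq:res} and (N),
$\norm{A\Phi(\cdot,u)}_{(\delta)}\le C(1+\norm{u}_2)$. By the BDG and
Young inequalities, the expected supremum of the last term over $[0,t]$ is
at most
$\frac12E\sup_{s\le t}\norm{u}_2^2+CE\int_0^t(1+\norm{u}_2^2)\,ds$.
Gronwall's inequality now bounds the first term in \eqref{eq:energy}, and
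the identity at $t=T$ bounds the second.

Next, put
$$
J=\nabla A\bigl(\eps u-\delta\Div\mff_k(\cdot,u)\bigr),
\qquad\sigma=A\Phi(\cdot,u).
$$
Since $A=1+\delta\Delta A$ and $A$ commutes with $\Delta$, the drift in
\eqref{eq:SDE} equals $-\Div\mff_k(\cdot,u)+\Div J$. This is
\eqref{eq:cons}. By \eqref{eq:res},
$\norm{J}_2\le\eps\norm{\nabla u}_2
+\sqrt\delta\,\norm{\Div\mff_k(\cdot,u)}_2$, and the last norm is at most
$C\norm{\nabla u}_2$ by \eqref{eq:chain}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}
If $\Phi$ is uniformly Lipschitz in $\lambda$, both coefficients of
\eqref{eq:SDE} are globally Lipschitz maps of $H^1(M)$ into itself. This
gives existence and uniqueness.

In general, mollify $\Phi(x,\cT_j(\lambda))$ in $\lambda$ at scale $1/j$.
The resulting functions $\Phi_j$ are Lipschitz in $\lambda$, satisfy (N)
with a common constant, and converge locally uniformly to $\Phi$. By
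\eqref{eq:energy}, the corresponding solutions $v_j$ are bounded in
$L^2(\Omega;L^\infty(0,T;H^1(M)))$. Then \eqref{eq:SDE} gives
$E\norm{v_j(t)-v_j(s)}_2^2\le C_k\abs{t-s}$. These two bounds imply
\eqref{eq:transl}. Lemmas \ref{lem:tight} and \ref{lem:repr}, with the
fixed maps $R_k^\varphi$, yield a limit $(\tilde v,\tilde W)$ that
satisfies \eqref{eq:weak} for a.e.\ $(\omega,t)$. By lower semicontinuity
and Fatou's lemma, $\tilde v$ retains the $H^1$ bound. The right-hand
side of \eqref{eq:SDE}, evaluated at $(\tilde v,\tilde W)$, is thus a
continuous adapted $H^1$-valued process that equals $\tilde v$ almost
everywhere. It is the required solution. \qed

\section{Stochastic velocity averaging}\label{sec:av}

Let $\Lambda\subset\R$ be a bounded open interval. Denote by $\cN$ the
set of $b\in L^2(\Lambda;\R^n)$ such that, for every $\xi\ne0$, we have
$b(\lambda)\cdot\xi\ne0$ for a.e.\ $\lambda$. Let $\Pi$ be the orthogonal
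projection of $L^2(\R^n;\R^n)$ onto gradients. In terms of the unitary
Fourier transform,
$$
\widehat{\Pi X}(\xi)=\frac{\xi\,(\xi\cdot\widehat X(\xi))}{\abs{\xi}^2}.
$$

\subsection{Two deterministic inequalities}

\begin{lemma}[constant coefficients]\label{lem:const}
For $b\in\cN$ and $\eta>0$ there are
$\rho_1,\dots,\rho_\ell\in C_c^\infty(\Lambda)$ such that every
$H\in L^2(\R^n\times\Lambda)$ satisfies
$$
\Bigl\|\int_\Lambda H\,d\lambda\Bigr\|_2^2\le\eta\norm{H}_2^2
+2\sum_{j=1}^\ell\Bigl\|\Pi\int_\Lambda bH\rho_j\,d\lambda\Bigr\|_2^2.
$$
\end{lemma}

\begin{proof}
Let $e$ be a unit vector. The functions $(b\cdot e)\rho$ with
$\rho\in C_c^\infty(\Lambda)$ are dense in $L^2(\Lambda)$. Indeed, if $w$
is orthogonal to all of them, then $(b\cdot e)w=0$ a.e., and so $w=0$.
Hence some $\rho$ satisfies
$\norm{1-(b\cdot e)\rho}_{L^2(\Lambda)}^2<\eta/2$. This inequality is an
open condition on $e$, so finitely many functions
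$\rho_1,\dots,\rho_\ell$ serve the whole sphere. For $\xi\ne0$, put
$e=\xi/\abs{\xi}$ and write $1=(1-(b\cdot e)\rho_j)+(b\cdot e)\rho_j$
with a suitable $j$. The Cauchy--Schwarz inequality gives
$$
\Bigl|\int_\Lambda\widehat H(\xi,\lambda)\,d\lambda\Bigr|^2
\le\eta\int_\Lambda\abs{\widehat H(\xi,\lambda)}^2\,d\lambda
+2\sum_{j=1}^\ell
\Bigl|e\cdot\int_\Lambda b\,\widehat H(\xi,\lambda)\rho_j\,d\lambda\Bigr|^2.
$$
Integrate in $\xi$ and use Plancherel's theorem.
\end{proof}

\begin{lemma}[a Murat-type inequality]\label{lem:murat}
Let $X\in(L^2\cap L^\infty)(\R^n;\R^n)$ satisfy $\Div X=\Div B+m$, with
$B\in L^2(\R^n;\R^n)$ and $m\in L^1(\R^n)$. Then, for all $z\in\R^n$,
$$
\norm{\Pi D_zX}_2^2\le4\norm{X}_2\norm{B}_2
+\abs{z}^{1/2}\bigl(2\norm{m}_1+4\norm{X}_\infty\norm{X}_2^2\bigr).
$$
\end{lemma}

\begin{proof}
Let $z\ne0$. Define a real function $\psi\in H^1(\R^n)$ by
$\widehat\psi=-i(e^{iz\cdot\xi}-1)\,\xi\cdot\widehat X/\abs{\xi}^2$. Then
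$$
\nabla\psi=\Pi D_zX,\qquad\norm{\nabla\psi}_2\le2\norm{X}_2,
\qquad\norm{\psi}_2\le\abs{z}\norm{X}_2.
$$
Put $r=\abs{z}^{1/2}$. Since $\Pi$ is an orthogonal projection,
$$
\norm{\Pi D_zX}_2^2=\int D_zX\cdot\nabla\cT_r(\psi)\,dy
+\int_{\{\abs{\psi}>r\}}D_zX\cdot\nabla\psi\,dy.
$$
By cutoff and mollification, the equation may be tested with
$\cT_r(\psi)\in H^1\cap L^\infty$. So the first integral equals
$$
\int D_zB\cdot\nabla\cT_r(\psi)\,dy-\int(D_zm)\,\cT_r(\psi)\,dy
\le4\norm{B}_2\norm{X}_2+2r\norm{m}_1.
$$
By Chebyshev's inequality,
$\operatorname{meas}\{\abs{\psi}>r\}^{1/2}\le\norm{\psi}_2/r
\le r\norm{X}_2$. Hence the second integral is at most
$2\norm{X}_\infty\cdot r\norm{X}_2\cdot2\norm{X}_2$.
\end{proof}

\subsection{Measurable coefficients}
Randomness enters the next theorem only through expectations. No
filtration is involved, and no convergence of $h_k$ is assumed.

\begin{theorem}[stochastic velocity averaging]\label{thm:av}
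Let $O\subset\R^n$ be bounded and open. Let
$a\in L^\infty(O\times\Lambda;\R^n)$, with $a(y,\cdot)\in\cN$ for a.e.\
$y$. Let $h_k=h_k(\omega,y,\lambda)$ be jointly measurable random
functions on $O\times\Lambda$ with $\abs{h_k}\le1$. Suppose that, for
every $\rho\in C_c^\infty(\Lambda)$ and $\kappa>0$, there are random
$B_k\in L^2(O;\R^n)$ and $m_k\in L^1(O)$ such that
\begin{gather}
	\Div_y\int_\Lambda a\,h_k\,\rho\,d\lambda=\Div_yB_k+m_k
	\quad\text{in $\cD'(O)$, a.s.},\label{eq:av1}\\
	\limsup_{k\to\infty}E\norm{B_k}_2\le\kappa,
	\qquad\sup_kE\norm{m_k}_1<\infty.\label{eq:av2}
\end{gather}
Then the averages $v_k=\int_\Lambda h_k\,d\lambda$ satisfy
$$
\lim_{z\to0}\,\sup_kE\norm{D_z(\varphi v_k)}_{L^2(\R^n)}^2=0
\quad\text{for every }\varphi\in C_c^\infty(O).
$$
\end{theorem}

\begin{proof}
Extend $h_k$ by zero outside $O$. Suppose that the conclusion fails for
some $\varphi_0$. For each fixed $k$, we have
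$E\norm{D_z(\varphi_0v_k)}_2^2\to0$ as $z\to0$, by dominated convergence.
So, along a subsequence of indices $k\to\infty$, there are $z_k\to0$ for
which $E\norm{D_{z_k}(\varphi_0v_k)}_2^2$ stays away from zero. The
deterministic functions $y\mapsto E\abs{D_{z_k}v_k(y)}^2$ are uniformly
bounded. Passing to a further subsequence, we may assume that they
converge weakly-$\star$ in $L^\infty(\R^n)$ to some $\theta\ge0$. For any
$\varphi\in C_c^\infty(O)$ we have
$\norm{D_z(\varphi v_k)-\varphi D_zv_k}_2\le C_\varphi\abs{z}$, and
therefore
\begin{equation}\label{eq:theta}
	\lim_{k\to\infty}E\norm{D_{z_k}(\varphi v_k)}_2^2
	=\int_O\varphi^2\theta\,dy.
\end{equation}
We reach a contradiction by showing that $\theta=0$ a.e.\ in $O$.

\medskip
\noindent\textit{Step 1 (use of the equation).}
Put $F_k^\rho=\int_\Lambda a\,h_k\,\rho\,d\lambda$. The fields
$\varphi F_k^\rho$ are bounded in $L^2\cap L^\infty$, uniformly in $k$
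and $\omega$. By \eqref{eq:av1},
$$
\Div(\varphi F_k^\rho)=\Div(\varphi B_k)
+\bigl[\varphi m_k+(F_k^\rho-B_k)\cdot\nabla\varphi\bigr]
\quad\text{in }\cD'(\R^n).
$$
Apply Lemma \ref{lem:murat} and take expectations. By \eqref{eq:av2},
$\limsup_kE\norm{\Pi D_{z_k}(\varphi F_k^\rho)}_2^2\le C\kappa$, with $C$
independent of $\kappa$. Thus
\begin{equation}\label{eq:step1}
	\lim_{k\to\infty}E\norm{\Pi D_{z_k}(\varphi F_k^\rho)}_2^2=0
	\quad\text{for all }\varphi\in C_c^\infty(O),\
	\rho\in C_c^\infty(\Lambda).
\end{equation}

\medskip
\noindent\textit{Step 2 (comparison with a constant coefficient).}
Fix $\eta>0$ and $b\in\cN$, and take $\rho_1,\dots,\rho_\ell$ from Lemma
\ref{lem:const}. We apply that lemma to $H=D_{z_k}(\varphi h_k)$. Here
$\int_\Lambda H\,d\lambda=D_{z_k}(\varphi v_k)$ and
$\norm{H}_2^2\le4\abs{\Lambda}\int\varphi^2\,dy$. Also,
$$
\int_\Lambda bH\rho_j\,d\lambda=D_{z_k}(\varphi F_k^{\rho_j})
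+D_{z_k}\Bigl(\varphi\int_\Lambda(b-a)h_k\rho_j\,d\lambda\Bigr).
$$
The squared $L^2$ norm of the last term is at most
$4\norm{\rho_j}_2^2\int\varphi^2\norm{a(y,\cdot)-b}_{L^2(\Lambda)}^2\,dy$.
Take expectations and use \eqref{eq:theta} and \eqref{eq:step1}. With
$K_{b,\eta}=16\sum_j\norm{\rho_j}_2^2$, the result is
$$
\int_O\varphi^2\theta\,dy\le\int_O\varphi^2\Bigl(4\abs{\Lambda}\eta
+K_{b,\eta}\norm{a(y,\cdot)-b}_{L^2(\Lambda)}^2\Bigr)\,dy.
$$
Since $\varphi$ is arbitrary and $K_{b,\eta}$ does not depend on it,
\begin{equation}\label{eq:pointwise}
	\theta(y)\le4\abs{\Lambda}\eta
	+K_{b,\eta}\norm{a(y,\cdot)-b}_{L^2(\Lambda)}^2
	\quad\text{for a.e. }y\in O.
\end{equation}

\medskip
\noindent\textit{Step 3 (a countable cover).}
Keep $\eta$ fixed. The open sets
$\{c:K_{b,\eta}\norm{c-b}_{L^2(\Lambda)}^2<\eta\}$, $b\in\cN$, cover
$\cN$. As $L^2(\Lambda;\R^n)$ is separable, countably many of them
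suffice. For a.e.\ $y$, the function $a(y,\cdot)$ belongs to one of these
countably many sets, and \eqref{eq:pointwise} holds for all their centres
$b$. Hence $\theta\le(4\abs{\Lambda}+1)\eta$ a.e.\ in $O$. Letting
$\eta\to0$ gives $\theta=0$.
\end{proof}

\section{Vanishing diffusion-capillarity limit}\label{sec:limit}

We now assume the hypotheses of Theorem \ref{thm:main}. Let $J_k$ and
$\sigma_k$ be given by Lemma \ref{lem:energy}. By \eqref{eq:scale} and
\eqref{eq:J}, $\norm{J_k}_2\le C\eps_k\norm{\nabla u_k}_2$. The energy
estimate \eqref{eq:energy} therefore gives, with $C$ independent of $k$,
\begin{equation}\label{eq:bounds}
	E\sup_{t\le T}\bigl(\norm{u_k}_2^2+\norm{\sigma_k}_2^2\bigr)\le C,
	\qquad E\norm{J_k}_{L^2(Q)}^2\le C\eps_k,
	\qquad E\norm{J_k\cdot\nabla u_k}_{L^1(Q)}\le C.
\end{equation}

\subsection{Kinetic formulation}
Put $h_k=\frac12\sign(u_k-\lambda)$. For a function $B^0$ and a
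time-dependent vector field $B^1$, write
$\Div_{t,x}(B^0,B^1)=\pa_tB^0+\Div B^1$.

\begin{lemma}[kinetic equation]\label{lem:kinetic}
For every $\rho\in C_c^\infty(\R)$ and $\kappa>0$ there are random fields
$B_k\in L^2(Q)$ and random functions $m_k\in L^1(Q)$ that satisfy
\eqref{eq:av2} and
\begin{equation}\label{eq:kinetic}
	\Div_{t,x}\int_\R\bigl(1,\mff'(x,\lambda)\bigr)h_k\,\rho\,d\lambda
	=\Div_{t,x}B_k+m_k\quad\text{in $\cD'(Q)$, a.s.}
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1 (entropy fluxes).}
Put $S(v)=\frac12\int\sign(v-\lambda)\rho(\lambda)\,d\lambda$, so that
$S'=\rho$. Define
\begin{align*}
	q_k(x,v)&=\frac12\int\sign(v-\lambda)\,
	\mff_k'(x,\lambda)\rho(\lambda)\,d\lambda\\
	&=\rho(v)\mff_k(x,v)-\frac12\int\sign(v-\lambda)\,
	\mff_k(x,\lambda)\rho'(\lambda)\,d\lambda,
\end{align*}
and define $q$ in the same way from $\mff$. The left-hand side of
\eqref{eq:kinetic} is $\pa_tS(u_k)+\Div q(\cdot,u_k)$. The second formula
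shows that $q_k$ is $C^1$ and divergence free in $x$, with
$\pa_vq_k=\rho\,\mff_k'$. So \eqref{eq:chain} gives
\begin{equation}\label{eq:q}
	\rho(u_k)\Div\mff_k(\cdot,u_k)=\Div q_k(\cdot,u_k).
\end{equation}
The same formula shows that
$\sup_v\abs{q_k-q}\le C\sup_{\lambda\in\supp\rho}\abs{\mff_k-\mff}$. The
right-hand side is uniformly bounded and tends to zero in $L^1(M)$. Hence
\begin{equation}\label{eq:qconv}
	\sup_v\abs{q_k(\cdot,v)-q(\cdot,v)}\to0\quad\text{in }L^2(M).
\end{equation}

\medskip
\noindent\textit{Step 2 (It\^o's formula).}
For $\phi\in C^\infty(M)$, consider $G(v)=(S(v),\phi)$ on $H^1(M)$. Its
second derivative is $D^2G(v)(w_1,w_2)=(\rho'(v)w_1w_2,\phi)$, which is
bounded and H\"older continuous in $v$. To see the latter, choose
$s\in(2,4]$ with $H^1(M)\subset L^s(M)$, put $r=s/(s-2)\ge2$, and use
H\"older's inequality with
$\norm{\rho'(v)-\rho'(\bar v)}_r\le C\norm{v-\bar v}_2^{2/r}$.

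We may thus apply It\^o's formula to $G(u_k)$, using \eqref{eq:cons}. We
do so for a countable set of $\phi$ that is dense in $C^1(M)$, and then
differentiate in $t$. By \eqref{eq:q} and the product rule, almost
surely,
\begin{equation}\label{eq:entropy}
	\pa_tS(u_k)+\Div q_k(\cdot,u_k)=\Div\bigl(\rho(u_k)J_k\bigr)
	+\rho'(u_k)\bigl(\tfrac12\sigma_k^2-J_k\cdot\nabla u_k\bigr)+\pa_tN_k
\end{equation}
in $\cD'(Q)$. Here $N_k(t)=\int_0^t\rho(u_k)\sigma_k\,dW_k$ is a
continuous $L^2(M)$-valued process.

\medskip
\noindent\textit{Step 3 (splitting the noise).}
Set $N_k(t)=0$ for $t<0$. It\^o's isometry and \eqref{eq:bounds} give
$E\norm{N_k(t)-N_k(s)}_2^2\le C\abs{t-s}$. For $\tau>0$, put
$N_k^\tau(t)=\tau^{-1}\int_{t-\tau}^tN_k(s)\,ds$. Then
$\pa_tN_k^\tau(t)=\tau^{-1}(N_k(t)-N_k(t-\tau))$, and so
\begin{equation}\label{eq:noise}
	E\norm{N_k-N_k^\tau}_{L^2(Q)}^2\le C\tau,
	\qquad E\norm{\pa_tN_k^\tau}_{L^2(Q)}^2\le C/\tau.
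\end{equation}
Equation \eqref{eq:entropy} is precisely \eqref{eq:kinetic} with
\begin{align*}
	B_k&=\bigl(N_k-N_k^\tau,\ \rho(u_k)J_k+(q-q_k)(\cdot,u_k)\bigr),\\
	m_k&=\rho'(u_k)\bigl(\tfrac12\sigma_k^2-J_k\cdot\nabla u_k\bigr)
	+\pa_tN_k^\tau.
\end{align*}
By \eqref{eq:bounds}, \eqref{eq:qconv} and \eqref{eq:noise},
$\limsup_kE\norm{B_k}_2\le C\sqrt\tau$ and
$\sup_kE\norm{m_k}_1\le C(1+\tau^{-1/2})$. It remains to choose $\tau$
with $C\sqrt\tau\le\kappa$.
\end{proof}

\subsection{Tightness and proof of Theorem \ref{thm:main}}
Fix $L>0$ and a chart $U$. Put $\Lambda=(-L,L)$, $O=(0,T)\times U$ and
$\gamma=\sqrt{\det(g_{ij})}$. In coordinates,
$\gamma\Div X=\sum_i\pa_i(\gamma X^i)$. So multiplication by $\gamma$
turns \eqref{eq:kinetic} into the Euclidean equation \eqref{eq:av1}, with
$$
y=(t,x),\qquad a(y,\lambda)=\gamma(x)\bigl(1,\mff'(x,\lambda)\bigr),
$$
and with $\gamma B_k$, $\gamma m_k$ in place of $B_k$, $m_k$. The
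coefficient $a$ is bounded, and $a(y,\cdot)\in\cN$ for a.e.\ $y$ by
Definition \ref{def:nd}. Since $\int_\Lambda h_k\,d\lambda=\cT_L(u_k)$,
Theorem \ref{thm:av} gives \eqref{eq:transl} for $u_k$. By Lemma
\ref{lem:tight} and \eqref{eq:bounds}, the laws of $u_k$ are tight on
$L^1(Q)$.

Lemma \ref{lem:repr} now supplies $(\tilde u_k,\tilde W_k)$, the limit
$(\tilde u,\tilde W)$ and the stochastic basis. It gives (i), (ii) and
the bound in (iii).

It remains to identify the equation. Fix $\varphi\in C^2(M)$. By (F1),
the maps $R_k^\varphi\colon L^1(Q)\to L^1(0,T)$ in \eqref{eq:R} are
uniformly Lipschitz. For fixed $v\in L^1(Q)$, (F2) gives
$\mff_k(\cdot,v)\to\mff(\cdot,v)$ in measure, and the bound
$C(1+\abs{v})$ upgrades this to convergence in $L^1(Q)$. As
$\eps_k,\delta_k\to0$, it follows that
$$
R_k^\varphi(v)\to(v-u_0,\varphi)
-\int_0^\cdot(\mff(\cdot,v),\nabla\varphi)\,ds\quad\text{in }L^1(0,T).
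$$
By Lemma \ref{lem:repr}(c), \eqref{eq:limit} holds for a.e.\
$(\omega,t)$. Let $\varphi$ range over the eigenfunctions of $\Delta$. We
find that $\tilde u(t)$ agrees, for a.e.\ $(\omega,t)$, with
$$
u_0-\int_0^t\Div\mff(\cdot,\tilde u)\,ds
+\int_0^t\Phi(\cdot,\tilde u)\,d\tilde W.
$$
This process is adapted and has continuous paths in $H^{-1}(M)$, because
$\mff(\cdot,\tilde u)$ and $\Phi(\cdot,\tilde u)$ are progressively
measurable and belong to $L^2(\tilde\Omega\times Q)$. We take it as our
version of $\tilde u$, which changes neither integral. Almost surely, the
identity then holds in $H^{-1}(M)$ for all $t$. Pairing it with $\varphi$
gives \eqref{eq:limit} for all $\varphi$ and $t$ at once. \qed

\begin{thebibliography}{99}

\bibitem{AGV}
P.~Alphonse, B.~Guelmame, and J.~Vovelle.
A quantitative averaging lemma for spatially dependent vector fields.
arXiv:2604.15884.

\bibitem{BL}
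M.~Ben-Artzi and P.~G. LeFloch.
Well-posedness theory for geometry-compatible hyperbolic conservation
laws on manifolds.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 24:989--1008, 2007.

\bibitem{Bensoussan}
A.~Bensoussan.
Stochastic Navier--Stokes equations.
\emph{Acta Appl. Math.}, 38:267--304, 1995.

\bibitem{BV}
F.~Berthelin and J.~Vovelle.
Stochastic isentropic Euler equations.
arXiv:1310.8093.

\bibitem{BM}
L.~Boccardo and F.~Murat.
Almost everywhere convergence of the gradients of solutions to elliptic
and parabolic equations.
\emph{Nonlinear Anal.}, 19:581--597, 1992.

\bibitem{DZ}
G.~Da~Prato and J.~Zabczyk.
\emph{Stochastic Equations in Infinite Dimensions}.
Cambridge University Press, second edition, 2014.

\bibitem{DGT}
A.~Debussche, N.~Glatt-Holtz, and R.~Temam.
Local martingale and pathwise solutions for an abstract fluids model.
\emph{Phys. D}, 240:1123--1144, 2011.

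\bibitem{EKKM}
M.~Erceg, K.~H. Karlsen, N.~Konatar, and D.~Mitrovi\'c.
Existence of strong initial traces for stochastic conservation laws.
arXiv:2609.20735.

\bibitem{EKM}
M.~Erceg, K.~H. Karlsen, and D.~Mitrovi\'c.
Velocity averaging under minimal conditions for deterministic and
stochastic kinetic equations with irregular drift.
arXiv:2311.01234.

\bibitem{FN}
J.~Feng and D.~Nualart.
Stochastic scalar conservation laws.
\emph{J. Funct. Anal.}, 255:313--373, 2008.

\bibitem{Gerard}
P.~G\'erard.
Microlocal defect measures.
\emph{Comm. Partial Differential Equations}, 16:1761--1794, 1991.

\bibitem{GLPS}
F.~Golse, P.-L. Lions, B.~Perthame, and R.~Sentis.
Regularity of the moments of the solution of a transport equation.
\emph{J. Funct. Anal.}, 76:110--125, 1988.

\bibitem{GKMV}
M.~Graf, M.~Kunzinger, D.~Mitrovi\'c, and D.~Vujadinovi\'c.
A vanishing dynamic capillarity limit equation with discontinuous flux.
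arXiv:1805.02723.

\bibitem{HG}
S.~M. Hassanizadeh and W.~G. Gray.
Mechanics and thermodynamics of multiphase flow in porous media including
interphase boundaries.
\emph{Adv. Water Resour.}, 13:169--186, 1990.

\bibitem{Karlsen}
K.~H. Karlsen.
Quantitative compactness estimates for stochastic conservation laws.
arXiv:2301.03452.

\bibitem{KKM}
K.~H. Karlsen, M.~Kunzinger, and D.~Mitrovi\'c.
A dynamic capillarity equation with stochastic forcing on manifolds:
a singular limit problem.
arXiv:2210.16882.

\bibitem{LM}
M.~Lazar and D.~Mitrovi\'c.
Velocity averaging -- a general framework.
arXiv:1107.2616.

\bibitem{LPT}
P.-L. Lions, B.~Perthame, and E.~Tadmor.
A kinetic formulation of multidimensional scalar conservation laws and
related equations.
\emph{J. Amer. Math. Soc.}, 7:169--191, 1994.

\bibitem{Murat}
F.~Murat.
L'injection du c\^one positif de $H^{-1}$ dans $W^{-1,q}$ est compacte
pour tout $q<2$.
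\emph{J. Math. Pures Appl.}, 60:309--322, 1981.

\bibitem{Panov}
E.~Yu. Panov.
Existence and strong pre-compactness properties for entropy solutions of
a first-order quasilinear equation with discontinuous flux.
\emph{Arch. Ration. Mech. Anal.}, 195:643--673, 2010.

\bibitem{ST}
R.~E. Showalter and T.~W. Ting.
Pseudoparabolic partial differential equations.
\emph{SIAM J. Math. Anal.}, 1:1--26, 1970.

\bibitem{Tartar}
L.~Tartar.
$H$-measures, a new approach for studying homogenisation, oscillations
and concentration effects in partial differential equations.
\emph{Proc. Roy. Soc. Edinburgh Sect. A}, 115:193--230, 1990.

\end{thebibliography}

\end{document}
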